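\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
\Large{\sc On existence of solitary waves for nonlinear Schr\"odinger systems with cooperation and competition of arbitrary strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the Dirichlet problem for
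\[
-\Delta u_i+V_i(x)u_i=\sum_{j=1}^d\beta_{ij}(x)u_j^2u_i,\qquad i=1,\dots,d,
\]
with the components divided into groups. The existence theorems of Soave and of Soave and Tavares require cooperation inside the groups and small cooperation between them. Our first theorem has no assumption on the sign or size of the off-diagonal couplings. It gives a nonnegative solution in which a group, or a component, can be missing only if an associated principal eigenvalue has a prescribed sign. This yields minimizers on the Nehari-type set under an inequality with optimal constant. It also yields an explicit \emph{necessary and sufficient} condition on the coupling matrix for the system and its subsystems to have positive solutions for \emph{every} strength of the competition and all frequencies, common within each group. Here each cooperative block is either positive definite or invertible of order two, and we show that the equivalence fails for indefinite blocks of order three. Finally, for groups of at most two components, we obtain a threshold of strong cooperation which is independent of the competition.
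\end{abstract}

\section{Introduction and main results}

The elliptic system
\begin{equation}\label{aut}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i&\text{in }\Omega,\\
u_i=0&\text{on }\pa\Omega,
\end{cases}\qquad i=1,\dots,d,
\end{equation}
with $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$, describes the solitary waves of $d$ coupled Gross--Pitaevskii equations. It is a standard model for mixtures of Bose--Einstein condensates and for beams in Kerr media, and its variational study goes back to Lin and Wei \cite{LW}. Two components \emph{cooperate} if $\beta_{ij}>0$ and \emph{compete} if $\beta_{ij}<0$. A solution is \emph{positive} if all its components are positive. It is a \emph{least energy positive solution} if it minimizes the energy among the positive solutions.

Variational methods may well produce solutions with some zero components, and positive solutions need not exist. For instance, there are none if $\lambda_i=\lambda_k$ and the rows $i$ and $k$ of the matrix $(\beta_{ij})$ are distinct and ordered entry by entry, see \cite{BW,Si} and \cite[Proposition 1.1]{So}. For $d=2$, the known ranges of existence are described by the principal eigenvalues of the linearization at the two scalar solutions \cite{AC,BWW,IT,CZ}.

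For $d\ge3$ and couplings of both signs, Soave \cite{So} divided the components into $m$ groups. He assumed that
\begin{itemize}
\item[(h1)] $\beta_{ij}\ge0$ inside each group;
\item[(h2)] $\beta_{ij}\le\bar K$ between different groups, for a small $\bar K>0$.
\end{itemize}
By minimizing on an open part of a Nehari-type set, he found a nonnegative solution with a nontrivial component in every group \cite[Theorem 1.3]{So}. Soave and Tavares \cite[Theorem 1.2]{ST} minimized on the whole set, and made $\bar K$ independent of the cooperation inside the groups. For critical systems, a weakening of (h1) appears in \cite{TYZ}.

When the cooperation inside a group is not small, positivity of all the components has been obtained by restricting the couplings between groups. These have to be very negative \cite[Theorems 1.6, 1.7]{So}, or all equal \cite[Theorem 1.4]{ST}, or small \cite[Theorem 1.5]{ST}, or to have small differences \cite{CP}, or to be fixed before the cooperation is taken large \cite{SW}. Ground states in the whole space are studied in \cite{WW}. For purely cooperative systems with equal frequencies, we refer to the recent work of Byeon, Heo and Wang \cite{BHW}.

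We replace constrained minimization by a minimax procedure which needs neither (h1) nor (h2). We then use it to determine exactly, within a large class, the coupling matrices for which positive solutions survive competition of any strength.

\paragraph{Notation.} Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $N\le3$, and $\Lambda$ is its first Dirichlet eigenvalue. As in \cite{So}, we deal with
\begin{equation}\label{sys}
-\Delta u_i+V_i(x)u_i=W_i(\mf u)u_i,\quad u_i\in H^1_0(\Omega),\qquad W_i(\mf u):=\sum_{j=1}^d\beta_{ij}(x)u_j^2,
\end{equation}
and we always assume that
\begin{equation}\tag{h0}\label{h0}
V_i\in L^\infty(\Omega),\quad \beta_{ij}=\beta_{ji}\in L^\infty(\Omega),\quad \operatorname{ess\,inf}V_i>-\Lambda,\quad \operatorname{ess\,inf}\beta_{ii}>0 .
\end{equation}
\begin{itemize}
\item Integrals are over $\Omega$ unless otherwise indicated, and $|\cdot|_p$ is the $L^p$ norm. Inequalities between vectors are meant entry by entry, and $\mf 1=(1,\dots,1)$.
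\item We set $\|v\|_i^2:=\int(|\nabla v|^2+V_iv^2)$ and $S_i:=\inf_{v\ne0}\|v\|_i^2/|v|_4^2$. On $\HH:=H_0^1(\Omega)^d$ we use the norm $\|\mf u\|^2:=\sum_i\|u_i\|_i^2$. The energy is
\[
J(\mf u):=\frac12\|\mf u\|^2-\frac14\sum_{i,j}\int\beta_{ij}u_i^2u_j^2 .
\]
\item A \emph{decomposition} is a partition of $\{1,\dots,d\}$ into nonempty groups $I_1,\dots,I_m$. A pair $(i,j)$ with $i\ne j$ belongs to $\cK_1$ if $i$ and $j$ are in the same group, and to $\cK_2$ otherwise. We write $\mf u_h:=(u_i)_{i\in I_h}$ and $\Sigma:=\{\mf u\in\HH:\mf u_h=0\text{ for some }h\}$.
\item We put $\mf M(\mf u)_{hk}:=\sum_{I_h\times I_k}\int\beta_{ij}u_i^2u_j^2$ and, for $\mf t\in[0,\infty)^m$,
\[
\Psi_{\mf u}(\mf t):=J(\sqrt{t_1}\mf u_1,\dots,\sqrt{t_m}\mf u_m)=\frac12\sum_h\|\mf u_h\|^2t_h-\frac14\mf M(\mf u)\mf t\cdot\mf t .
\]
The Nehari-type set of \cite{So} is
\[
\cN:=\Big\{\mf u\notin\Sigma:\ \|\mf u_h\|^2=\sum_k\mf M(\mf u)_{hk}\text{ for every }h\Big\}.
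\]
It contains all the solutions outside $\Sigma$, and $J=\frac14\|\cdot\|^2$ on it.
\item We let $\ell$ be the infimum of $\max\Psi_{\mf u}$ over those $\mf u$ which have exactly one nonzero component in each group, these $m$ functions having disjoint supports. It is finite and does not depend on the $\beta_{ij}$ with $i\ne j$.
\end{itemize}

\subsection{Main results}

For $\mf u\in\HH$ we define
\[
\theta_i(\mf u):=\sup_{\varphi\in H^1_0(\Omega)\setminus\{0\}}\frac{\int W_i(\mf u)\varphi^2}{\|\varphi\|_i^2},\qquad \Theta_h(\mf u):=\max_{i\in I_h}\theta_i(\mf u).
\]
Thus $1-\theta_i(\mf u)$ has the sign of the principal eigenvalue of $-\Delta+V_i-W_i(\mf u)$. These are the quantities which measure invasibility in population dynamics \cite{CC}. If $\mf u$ is a nonnegative solution and $u_i\not\equiv0$, then $\theta_i(\mf u)=1$. We say that a nonnegative solution $\mf w$ is \emph{balanced} if
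\begin{equation}\label{bal}
\Theta_h(\mf w)=1\ \text{ whenever }\mf w_h\ne0,\qquad \Theta_h(\mf w)\ge1\ \text{ whenever }\mf w_h=0 .
\end{equation}
Every positive solution is balanced.

Let $\cG$ be the family of the continuous maps $\gamma:[0,1]^m\to\HH$ such that, for every $h$,
\[
\gamma_h(\mf t)=0\ \text{ if }t_h=0,\qquad\qquad J(\gamma(\mf t))\le0\ \text{ and }\ \|\gamma_h(\mf t)\|\ge1\ \text{ if }t_h=1 ,
\]
where $\gamma_h$ denotes the $h$-th group of $\gamma$. We define a minimax level which disregards the part of $\gamma$ lying in $\Sigma$:
\[
c^*:=\inf_{\gamma\in\cG}\ \sup\{J(\gamma(\mf t)):\ \gamma(\mf t)\notin\Sigma\}.
\]

\begin{theorem}\label{thm:main}
Assume only \eqref{h0}, and fix any decomposition. Then $0<c^*\le\ell$, and \eqref{sys} has a balanced solution $\mf w$ with $J(\mf w)=c^*$.
\end{theorem}

\begin{corollary}\label{cor:crit}
Suppose that, for some decomposition, no balanced solution with energy at most $c^*$ has a zero component. Then \eqref{sys} has a least energy positive solution.
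\end{corollary}

The hypothesis concerns only solutions of smaller systems. For $d=m=2$ and $\Omega=\R^N$ (see Section \ref{sec:further}) it holds when $\beta_{12}$ is below both eigenvalue thresholds of \cite{AC}, which is the range found by Chen and Zou \cite{CZ}. Corollary \ref{cor:crit} extends that criterion to any number of components and to couplings of any sign.

As a first consequence, we recover the minimization theorems of \cite{So,ST} without (h1), and with an optimal constant. Let
\[
\kappa:=\max_{(i,j)\in\cK_2}\frac{|\beta_{ij}^+|_\infty}{S_iS_j}\qquad(\kappa:=0\text{ if }m=1).
\]

\begin{theorem}\label{thm:nehari}
Assume \eqref{h0} and $4\kappa c^*<1$. Then $\inf_\cN J=c^*$, and the infimum is achieved by the solution $\mf w$ of Theorem \ref{thm:main}. In particular $\mf w$ has a positive component in every group, and it is a least energy positive solution if $m=d$. The assumption $4\kappa c^*<1$ holds whenever $4\kappa\ell<1$ or $4\kappa\inf_\cN J<1$.
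\end{theorem}

For every $d\ge2$ the conclusion can fail when $4\kappa c^*=1$. In the cooperative case the theorem at least doubles the explicit constant of \cite{ST}. Both facts are checked in Remark \ref{rem:sharp}.

We come to the exact characterization. Let $\mf B=(\beta_{ij})$ be a constant symmetric matrix with positive diagonal and arbitrary signs elsewhere. We write
\[
\mf A:=(\beta_{ij}^+),\qquad \mf B_s:=(\beta_{ij}^+-s\beta_{ij}^-),
\]
so that $s\ge0$ is the strength of the competition. Now the groups $I_h$ are the connected components of the graph whose edges are the cooperating pairs. For a nonempty set of indices $\Gamma$, we denote by $\mf A_\Gamma$ the corresponding principal submatrix. The system for the unknowns $(u_i)_{i\in\Gamma}$ alone is called a \emph{subsystem}; the whole system is one of them.

\begin{theorem}\label{thm:iff}
Suppose that each block $\mf A_{I_h}$ is either positive definite, or invertible of order two. The following are equivalent.
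\begin{itemize}
\item[$(i)$] For every $s\ge0$ and all $\tilde\lambda_1,\dots,\tilde\lambda_m>-\Lambda$, each subsystem of \eqref{aut}, with matrix $\mf B_s$ and $\lambda_i=\tilde\lambda_h$ for $i\in I_h$, has a positive solution.
\item[$(ii)$] $\beta_{ij}\ge0$ on $\cK_1$ and, for every $h$, every nonempty $\Gamma\subset I_h$ and every $j\notin I_h$,
\begin{equation}\label{alg}
\mf A_\Gamma^{-1}\mf 1>0,\qquad \mf A_\Gamma^{-1}(\beta_{ij}^-)_{i\in\Gamma}\ge0 .
\end{equation}
\item[$(iii)$] Let $V_i=\tilde V_h$ for $i\in I_h$ be any potentials as in \eqref{h0}, and let $s_{hk}=s_{kh}\in L^\infty(\Omega)$ be any nonnegative functions. Then each subsystem of \eqref{sys}, with couplings $\beta_{ij}^+-s_{hk}(x)\beta_{ij}^-$ on $I_h\times I_k$, has a least energy positive solution.
\end{itemize}
\end{theorem}

Condition $(ii)$ does not involve the domain. It also shows that (h1), an assumption in the earlier results, is forced in this setting. For three components there is no need to mention subsystems.

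\begin{corollary}\label{cor:three}
Let $d=3$ and $\beta_{ii}=\mu_i>0$. Fix $r>0$ and $\beta>0$ with $\beta^2\ne\mu_1\mu_2$, and let
\[
\beta_{12}=\beta,\qquad\beta_{13}=-s,\qquad\beta_{23}=-rs .
\]
Then \eqref{aut} has a positive solution for all $s\ge0$, $\lambda_1=\lambda_2>-\Lambda$ and $\lambda_3>-\Lambda$ if and only if one of the following holds:
\begin{gather*}
\beta<\min\{\mu_1,\mu_2\}\quad\text{and}\quad\beta\le\min\{r\mu_1,\mu_2/r\};\\
\beta>\max\{\mu_1,\mu_2\}\quad\text{and}\quad\beta\ge\max\{r\mu_1,\mu_2/r\}.
\end{gather*}
In either case there is a least energy positive solution.
\end{corollary}

\begin{remark}
1) The second range with $r=1$ is contained in \cite[Theorem 1.4]{ST}. For $r\ne1$, the results quoted above cover it only for small or for large $s$, unless $\beta$ is taken large depending on $s$. They cover the first range only when $\beta$ is below a constant depending on the domain and the frequencies.

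2) One would like to drop the assumption on the blocks in Theorem \ref{thm:iff}. This is impossible: Proposition \ref{prop:counter} gives an indefinite block of order three for which $(ii)$ holds and $(i)$ fails.
\end{remark}

If the potentials are fixed, strong cooperation in pairs requires no relation at all among the competition rates.

\begin{theorem}\label{thm:pairs}
Assume \eqref{h0}, suppose that each group has at most two elements, and let $0\le K<\min_iS_i^2/(4\ell)$. There is $\beta_*>0$, depending only on $\Omega$, $K$, the decomposition, the $V_i$ and the $\beta_{ii}$, such that \eqref{sys} has a least energy positive solution whenever
\[
\beta_{ij}\ge\beta_*\ \text{ on }\cK_1,\qquad \beta_{ij}\le K\ \text{ on }\cK_2 .
\]
\end{theorem}

In \cite{SW} the threshold for the cooperation depends on the competition, and in \cite[Theorem 1.7]{So} the threshold for the competition depends on the cooperation. Theorem \ref{thm:pairs} has neither dependence, although its constant $\beta_*$ is not explicit.

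\paragraph{Structure of the paper.} Theorem \ref{thm:main} and Corollary \ref{cor:crit} are proved in Section \ref{sec:minimax}, and Theorems \ref{thm:nehari} and \ref{thm:pairs} in Section \ref{sec:nehari}. Section \ref{sec:iff} contains the proofs of Theorem \ref{thm:iff} and Corollary \ref{cor:three}. Section \ref{sec:further} treats larger groups and the whole space, and says what remains open.

\section{Nonnegative solutions for systems with arbitrary couplings}\label{sec:minimax}

We begin with some standard facts.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[$(a)$] $J$ satisfies the Palais--Smale condition.
\item[$(b)$] $|\theta_i(\mf u)-\theta_i(\mf v)|\le C\sum_j|u_j^2-v_j^2|_2$, and the supremum defining $\theta_i(\mf u)$ is achieved if it is positive.
\item[$(c)$] If $\mf u$ is a nonnegative solution and $u_i\not\equiv0$, then $u_i>0$ and $\theta_i(\mf u)=1$.
\end{itemize}
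\end{lemma}

\begin{proof}
The identity $\|\mf u\|^2=4J(\mf u)-J'(\mf u)\mf u$ bounds the Palais--Smale sequences. Then $(a)$ and $(b)$ follow from the H\"older inequality and the compact embedding $H_0^1\hookrightarrow L^4$. Solutions are bounded, so in $(c)$ the strong maximum principle gives $u_i>0$. Hence $u_i$ is the principal eigenfunction of $-\Delta+V_i-W_i(\mf u)$, with eigenvalue $0$.
\end{proof}

\begin{lemma}\label{lem:level}
We have $c^*>0$. If $\mf u\notin\Sigma$ and $\Psi_{\mf u}(\mf t)\to-\infty$ as $|\mf t|\to\infty$, then $c^*\le\max\Psi_{\mf u}$. In particular $c^*\le\ell$.
\end{lemma}

\begin{proof}
For such a $\mf u$ and large $R$, the map $\mf t\mapsto(Rt_1\mf u_1,\dots,Rt_m\mf u_m)$ belongs to $\cG$. This gives the upper bounds.

Next fix $\rho\in(0,1)$ such that $J(\mf u)\ge\frac14\|\mf u\|^2$ when $\|\mf u\|^2\le m\rho^2$. For $\gamma\in\cG$, the function $\|\gamma_h\|-\rho$ is negative on $\{t_h=0\}$ and positive on $\{t_h=1\}$. By the Poincar\'e--Miranda theorem, there is $\mf t$ with $\|\gamma_h(\mf t)\|=\rho$ for all $h$. Hence $c^*\ge m\rho^2/4$.
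\end{proof}

An unbalanced solution can be circumvented in one of two ways. Either a small group can be removed without increasing the energy, or the energy decreases to first order when we add to the \emph{density} $u_i^2$ of a missing component. For the second operation we use the following well-known fact. The Euclidean norm $f\mapsto|f|$ is continuous from $H_0^1(\Omega;\R^n)$ to $H^1_0(\Omega)$, and $|\nabla|f||\le|\nabla f|$ a.e.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P:=\{\mf u\in\HH:\mf u\ge0\}$, and let $\cZ$ be the compact, possibly empty, set of the nonnegative solutions with energy $c^*$. Assume by contradiction that no element of $\cZ$ is balanced.

By Lemma \ref{lem:basic}$(c)$, each $\mf w\in\cZ$ falls into one of two cases. Either $\Theta_h(\mf w)<1$ for some $h$, and then $\mf w_h=0$; or $\mf w_h\ne0$ and $\theta_i(\mf w)>1$ for some $h$ and some $i\in I_h$. Both conditions are open. By compactness there are $\delta>0$ and finitely many triples $(h_l,i_l,\varphi_l)$, with $i_l\in I_{h_l}$ and $\|\varphi_l\|_{i_l}=1$, such that the functions
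\[
a_l(\mf u):=\Big(\int W_{i_l}(\mf u)\varphi_l^2-1\Big)^+,\qquad q(\mf u):=\sum_l\min\{1,\|\mf u_{h_l}\|\}\,a_l(\mf u)^2
\]
satisfy
\begin{equation}\label{cover}
\min_h\Theta_h(\mf w)<1-3\delta\quad\text{or}\quad q(\mf w)>0,\qquad\text{for every }\mf w\in\cZ .
\end{equation}

We call a continuous map $\eta:P\to P$ \emph{admissible} if $J\circ\eta\le J$, if $\eta$ is the identity where $J\le0$, and if $\mf u_h=0$ implies $\eta(\mf u)_h=0$ for every $h$. Composition with an admissible map sends nonnegative elements of $\cG$ into $\cG$. We construct three admissible maps. Fix a Lipschitz function $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[c^*/2,\infty)$.

\paragraph{Step 1)} \emph{Removing a group.}
By Lemma \ref{lem:basic}$(b)$ there is $r>0$ with the following property: multiplying any groups of norm at most $2r$ by numbers in $[0,1]$ changes each $\Theta_h$ by at most $\delta$. Define the open sets
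\[
O_h:=\{\mf u\in P:\ J(\mf u)>c^*/2,\ \Theta_h(\mf u)<1-2\delta,\ \|\mf u_h\|<r\},\qquad O:=\bigcup_hO_h .
\]
Choose continuous functions $g_h:P\to[0,1]$ which equal $1$ on $O_h$, and vanish if $J(\mf u)\le0$, or $\Theta_h(\mf u)\ge1-\delta$, or $\|\mf u_h\|\ge2r$. For $\tau\in[0,1]$ let $\mf u^\tau_h:=\sqrt{1-\tau g_h(\mf u)}\,\mf u_h$. If $g_h(\mf u)>0$, then $\Theta_h(\mf u^\tau)\le1$ for every $\tau$. Therefore
\[
\frac{d}{d\tau}J(\mf u^\tau)=-\frac12\sum_hg_h(\mf u)\sum_{i\in I_h}\Big(\|u_i\|_i^2-\int W_i(\mf u^\tau)u_i^2\Big)\le0 .
\]
Thus $\eta_1(\mf u):=\mf u^1$ is admissible, and $\eta_1(O)\subset\Sigma$.

\paragraph{Step 2)} \emph{Inserting a component.}
For a small $\tau>0$ we set
\[
s_l(\mf u):=\tau\chi(J(\mf u))\min\{1,\|\mf u_{h_l}\|\}\,a_l(\mf u),\qquad
\eta_2(\mf u)_i:=\Big(u_i^2+\sum_{l:\,i_l=i}s_l(\mf u)\varphi_l^2\Big)^{1/2}.
\]
The map $\eta_2$ is continuous and preserves zero groups. Moreover $\|\eta_2(\mf u)\|^2\le\|\mf u\|^2+\sum_ls_l$, while the quartic part of $J(\eta_2(\mf u))$ is a polynomial of degree two in the $s_l$. Expanding it, we find
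\[
J(\eta_2(\mf u))\le J(\mf u)-\frac12\sum_ls_la_l+C\sum_ls_l^2 ,
\]
where $C$ depends only on the couplings and on the $\varphi_l$. Since $s_l\le\tau a_l$, for $C\tau\le1/4$ we obtain
\begin{equation}\label{insert}
J(\eta_2(\mf u))\le J(\mf u)-\frac\tau4\chi(J(\mf u))\,q(\mf u).
\end{equation}
So $\eta_2$ is admissible. By Lemma \ref{lem:basic}$(b)$ we may also fix $\tau$ so small that $|\Theta_h\circ\eta_2-\Theta_h|<\delta$ on the compact set $\cZ$, for every $h$.

Let $\mf w\in\cZ$. If $q(\mf w)>0$, then $J(\eta_2(\mf w))<c^*$ by \eqref{insert}. Otherwise \eqref{cover} gives $h$ with $\Theta_h(\mf w)<1-3\delta$. Then $\eta_2(\mf w)_h=\mf w_h=0$, so that either $\eta_2(\mf w)\in O_h$ or $J(\eta_2(\mf w))\le c^*/2$. In all cases $\eta_2(\mf w)\in O\cup\{J<c^*\}$. By compactness, for some $\eps_0>0$ the set
\[
U:=\eta_2^{-1}\big(O\cup\{J<c^*-\eps_0\}\big)
\]
is an open neighbourhood of $\cZ$ in $P$.

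\paragraph{Step 3)} \emph{The gradient flow.}
Let $\sigma$ be the flow in $\HH$ of the field $-\chi(J)\nabla J/(1+\|\nabla J\|)$, which is locally Lipschitz and bounded by $1$. The field is tangent to each subspace $\{\mf u_h=0\}$. Hence $\eta_3^\eps(\mf u):=|\sigma(\sqrt\eps,\mf u)|$, with the absolute value taken componentwise, is admissible. We claim that, for small $\eps$,
\begin{equation}\label{flow}
\mf u\in P,\quad J(\mf u)\le c^*+\eps\quad\Longrightarrow\quad J(\eta^\eps_3(\mf u))\le c^*-\eps\quad\text{or}\quad\eta_3^\eps(\mf u)\in U .
\end{equation}
Suppose that this fails for $\eps_n\to0$ and $\mf u^n\in P$. Up to time $\sqrt{\eps_n}$, the trajectory of $\mf u^n$ stays in $\{|J-c^*|\le\eps_n\}$. So it contains a point at which $\|\nabla J\|^2/(1+\|\nabla J\|)\le2\sqrt{\eps_n}$. Along a subsequence, these points converge to a critical point $\mf w$ at level $c^*$. The trajectories have length at most $\sqrt{\eps_n}$. Thus $\mf u^n\to\mf w$, so $\mf w\in\cZ$, and $\eta_3^{\eps_n}(\mf u^n)\to\mf w\in U$. This contradiction proves \eqref{flow}.

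\paragraph{Step 4)} \emph{Conclusion.}
Fix $\eps<\eps_0$ for which \eqref{flow} holds. Take $\gamma\in\cG$ with $J(\gamma(\mf t))\le c^*+\eps$ whenever $\gamma(\mf t)\notin\Sigma$. Passing to absolute values, we may assume that $\gamma\ge0$. Then $\tilde\gamma:=\eta_1\circ\eta_2\circ\eta_3^\eps\circ\gamma$ belongs to $\cG$.

Suppose that $\tilde\gamma(\mf t)\notin\Sigma$. Then $\gamma(\mf t)\notin\Sigma$, and $\eta_2(\eta_3^\eps(\gamma(\mf t)))\notin O$ by Step 1. Both alternatives in \eqref{flow} now give $J(\tilde\gamma(\mf t))\le c^*-\eps$. This contradicts the definition of $c^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
The solution given by Theorem \ref{thm:main} is positive. So there is a minimizing sequence of positive solutions with energies in $(0,c^*]$. By Lemma \ref{lem:basic}, a subsequence converges to a nonnegative solution with $\theta_i=1$ for every $i$. The limit is balanced, and hence positive.
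\end{proof}

\section{Minimizers for systems with small cooperation between different groups}\label{sec:nehari}

In \cite{So,ST} the matrix $\mf M(\mf u)$ is shown to be positive definite through diagonal dominance. The following estimate takes its place.

\begin{lemma}\label{lem:pd}
If $\mf u\in\cN$, then for every $\mf t\in[0,\infty)^m$
\begin{equation}\label{concave}
\Psi_{\mf u}(\mf t)\le J(\mf u)-\frac{1-4\kappa J(\mf u)}4\sum_h\|\mf u_h\|^2(t_h-1)^2 .
\end{equation}
In particular, $c^*\le J(\mf u)$ whenever $\mf u\in\cN$ and $4\kappa J(\mf u)<1$.
\end{lemma}

\begin{proof}
Write $\mf M=\mf M(\mf u)$ and $n_h=\|\mf u_h\|^2$. We have $\sum_k\mf M_{hk}=n_h$ and $\sum_hn_h=4J(\mf u)$. By the H\"older inequality, $\mf M_{hk}\le\kappa n_hn_k$ for $h\ne k$. Hence, for $\mf z\in\R^m$,
\begin{align*}
\mf M\mf z\cdot\mf z&=\sum_hn_hz_h^2-\frac12\sum_{h,k}\mf M_{hk}(z_h-z_k)^2\ge\sum_hn_hz_h^2-\frac\kappa2\sum_{h,k}n_hn_k(z_h-z_k)^2\\
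&=(1-4\kappa J(\mf u))\sum_hn_hz_h^2+\kappa\Big(\sum_hn_hz_h\Big)^2 .
\end{align*}
Since $\Psi_{\mf u}(\mf t)=J(\mf u)-\frac14\mf M(\mf t-\mf 1)\cdot(\mf t-\mf 1)$, we obtain \eqref{concave}. The last assertion follows from Lemma \ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nehari}]
Suppose that $\mf w_h=0$ for some $h$. For $i\in I_h$, the H\"older inequality gives
\[
\int W_i(\mf w)\varphi^2\le\kappa\|\mf w\|^2\|\varphi\|_i^2=4\kappa c^*\|\varphi\|_i^2 .
\]
So $\Theta_h(\mf w)<1$, which contradicts \eqref{bal}. Thus $\mf w\in\cN$. By Lemma \ref{lem:pd}, no $\mf u\in\cN$ has $J(\mf u)<c^*$, so $\mf w$ is a minimizer. If $m=d$, it has least energy because $\cN$ contains all the positive solutions. The last statement follows from Lemmas \ref{lem:level} and \ref{lem:pd}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $m=d\ge2$, with constant couplings $\beta_{ij}\ge0$ and $\beta_{ii}=\mu_i$.

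1) Apply Lemma \ref{lem:level} to the vector of the extremals for the $S_k$, and discard the off-diagonal terms. This gives $4c^*\le T:=\sum_kS_k^2/\mu_k$. So Theorem \ref{thm:nehari} applies if $\beta_{ij}<S_iS_j/T$. The corresponding constant in \cite{ST} is $\min_iS_i^2/(2T)$.

2) Suppose further that $V_i=V$, so that $S_i=S$. Let $\beta_{ij}=\beta$ for $i\ne j$, and $\mu_1=\min_i\mu_i<\mu_2$. Let $u$ be a least energy solution of $-\Delta u+Vu=u^3$, so that $\|u\|_i^2=|u|_4^4=S^2$.

If $\beta<\mu_1$, set $\varsigma:=\sum_i(\mu_i-\beta)^{-1}$. The functions $u_i=[(\mu_i-\beta)(1+\beta\varsigma)]^{-1/2}u$ solve \eqref{sys}, and $4\kappa J(\mf u)=\beta\varsigma/(1+\beta\varsigma)<1$. So Theorem \ref{thm:nehari} covers the whole interval $0\le\beta<\mu_1$.

If $\beta=\mu_1$, all the couplings are at least $\mu_1$. Lemma \ref{lem:level} applied to $(u,\dots,u)$ gives $c^*\le S^2/(4\mu_1)$, that is, $4\kappa c^*\le1$. But the first two rows of the coupling matrix are distinct and ordered, so there is no positive solution. Hence the inequality $4\kappa c^*<1$ cannot be relaxed.
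\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Here constants depend only on the data listed in the statement. Let
\[
S:=\min_iS_i,\qquad b:=\max_i|\beta_{ii}|_\infty,\qquad\vartheta:=1-4K\ell/S^2>0 .
\]
Since $4\kappa c^*\le1-\vartheta$, Theorem \ref{thm:nehari} provides a nonnegative solution $\mf w$ which minimizes $J$ on $\cN$. It suffices to show that $\mf w$ is positive.

Put $n_h:=\|\mf w_h\|^2$, so that $\sum_hn_h\le4\ell$. If $\mf w_h$ has only one nonzero component, then $n_h\le bS^{-2}n_h^2+(1-\vartheta)n_h$, that is,
\begin{equation}\label{single}
n_h\ge\delta:=\vartheta S^2/b .
\end{equation}
Let $H_1$ and $H_2$ be the sets of the groups with one and with two elements. We will prove that $\sum_{H_2}n_h<\delta$, which by \eqref{single} gives the result.

Let $\mf w'$ be obtained from $\mf w$ by setting the groups in $H_2$ equal to zero. Using \eqref{concave} with $t_h=0$ for $h\in H_2$, we get
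\begin{equation}\label{drop}
\Psi_{\mf w'}(\mf t)\le c^*-\frac\vartheta4\sum_{H_2}n_h-\frac{\vartheta\delta}4\sum_{H_1}(t_h-1)^2 .
\end{equation}

Next we clear some room near the boundary. Let $\varrho(x):=\operatorname{dist}(x,\pa\Omega)$. The Hardy inequality gives $\int|\mf w|^2/\varrho^2\le C$. So, for any integer $q\ge1$, there is $p\in\{q+1,\dots,2q\}$ such that the layer $\{2^{-p}<\varrho<2^{1-p}\}$ contributes at most $C/q$ to this integral. The function $\zeta:=\min\{1,(2^p\varrho-1)^+\}$ vanishes on $\omega:=\{\varrho<2^{-2q}\}$, equals $1$ where $\varrho\ge2^{-q}$, and satisfies $\int|\nabla\zeta|^2|\mf w|^2\le C/q$. Since $\mf w$ is also bounded in $L^6$, it follows that
\[
\|\zeta w_i\|_i^2\le\|w_i\|_i^2+\eps_q,\qquad\int_{\{\zeta<1\}}w_i^4\le\eps_q ,
\]
where $\eps_q\to0$ as $q\to\infty$, uniformly with respect to the off-diagonal couplings. All the couplings which appear in $\Psi_{\mf w'}$ are at most $\max\{K,b\}$, and multiplication by $\zeta$ can only lower the energy of the competitive terms. Therefore
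\begin{equation}\label{cut}
\Psi_{\zeta\mf w'}(\mf t)\le\Psi_{\mf w'}(\mf t)+C\eps_q\Big(1+\sum_{H_1}(t_h-1)^2\Big).
\end{equation}
We fix $q$ so that $C\eps_q\le\vartheta\delta/16$. This also fixes $\omega$. By \eqref{drop} and \eqref{cut}, $\Psi_{\zeta\mf w'}\to-\infty$ as $\sum_{H_1}t_h\to\infty$. In particular $\zeta\mf w_h\ne0$ for $h\in H_1$.

Finally, fix nonzero functions $\varphi_h\in C_c^\infty(\omega)$, $h\in H_2$, with disjoint supports. Let $\mf z_h:=(\varphi_h,\varphi_h)$ for $h\in H_2$, and $\mf z_h:=\zeta\mf w_h$ for $h\in H_1$. Each pair interacts with no other group, and contributes at most
\[
\frac{\|\mf z_h\|^4}{4\mf M(\mf z)_{hh}}\le\frac C{\beta_*}
\]
to $\Psi_{\mf z}$. Lemma \ref{lem:level} applies to $\mf z$ and gives
\[
c^*\le c^*-\frac\vartheta4\sum_{H_2}n_h+\frac{\vartheta\delta}{16}+\frac C{\beta_*}.
\]
If $C/\beta_*\le\vartheta\delta/16$, then $\sum_{H_2}n_h\le\delta/2$, as required.
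\end{proof}

\section{Positive solutions for every strength of the competition}\label{sec:iff}

This section contains the proof of Theorem \ref{thm:iff}. The implication $(iii)\Rightarrow(i)$ is obvious.

\subsection{Sufficiency of the algebraic condition}

We need a matrix version of the Frostman maximum principle from potential theory.

\begin{lemma}\label{lem:frostman}
Let $\mf A$ be positive definite with nonnegative entries, and let $\nu$ satisfy $\mf A_\Gamma^{-1}\nu_\Gamma>0$ for every nonempty $\Gamma$. Suppose that $\mf y\ge0$, and that $(\mf A\mf y)_k\le\nu_k$ whenever $y_k>0$. Then $(\mf A\mf y)_i<\nu_i$ whenever $y_i=0$.
\end{lemma}

\begin{proof}
We use induction on the cardinality of the support $\Gamma$ of $\mf y$. If $\Gamma$ is empty, the claim is that $\nu_i>0$, which holds by assumption. Otherwise $\mf y$ lies in the compact polytope
\[
\{\mf z\ge0:\ z_k=0\text{ for }k\notin\Gamma,\ \ (\mf A\mf z)_k\le\nu_k\text{ for }k\in\Gamma\}.
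\]
It suffices to check that $(\mf A\mf z)_i<\nu_i$ at each vertex $\mf z$, for $i\notin\Gamma$. If the support of $\mf z$ is smaller than $\Gamma$, this is the inductive hypothesis. The only other possible vertex is $\mf z_\Gamma=\mf A_\Gamma^{-1}\nu_\Gamma$. For it, with $\mf a:=(\mf A_{ik})_{k\in\Gamma}$, block elimination gives
\[
0<\big(\mf A_{\Gamma\cup\{i\}}^{-1}\nu_{\Gamma\cup\{i\}}\big)_i=\frac{\nu_i-(\mf A\mf z)_i}{\mf A_{ii}-\mf a\cdot\mf A_\Gamma^{-1}\mf a}.
\]
The denominator is positive because $\mf A$ is positive definite.
\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(iii)$]
The assumption on the blocks and condition $(ii)$ pass to subsystems, with the groups $I_h\cap\Gamma$; the connectedness of the groups will not be used. So we consider the whole system.

We apply Corollary \ref{cor:crit} to a finer decomposition. Each group with a positive definite block is split into singletons, and the remaining pairs are kept. Let $\mf w$ be balanced for this decomposition. We have to show that it is positive.

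Fix one of the original groups $I_h$. Given $\varphi\in H_0^1(\Omega)\setminus\{0\}$, we define for $i\in I_h$
\[
y_i:=\int w_i^2\varphi^2,\qquad\nu_i:=\int(|\nabla\varphi|^2+\tilde V_h\varphi^2)+\sum_{k\ne h}\sum_{j\in I_k}\beta_{ij}^-\int s_{hk}w_j^2\varphi^2 .
\]
Then
\begin{equation}\label{link}
\int W_i(\mf w)\varphi^2-\|\varphi\|_i^2=(\mf A_{I_h}\mf y)_i-\nu_i .
\end{equation}
The vector $\nu$ is a positive multiple of $\mf 1$ plus a nonnegative combination of the vectors $(\beta_{ij}^-)_{i\in I_h}$. By \eqref{alg}, $\mf A_\Gamma^{-1}\nu_\Gamma>0$ for every nonempty $\Gamma\subset I_h$, \emph{whatever $\varphi$ and the $s_{hk}$ are}.

Suppose first that $\mf A_{I_h}$ is positive definite and that $w_i\equiv0$ for some $i\in I_h$. As $\{i\}$ is a group of the finer decomposition, $\theta_i(\mf w)\ge1$. Let $\varphi$ achieve $\theta_i(\mf w)$. By \eqref{link}, $(\mf A_{I_h}\mf y)_i\ge\nu_i$, while $y_i=0$. If $y_k>0$, then $\theta_k(\mf w)=1$, so $(\mf A_{I_h}\mf y)_k\le\nu_k$. This contradicts Lemma \ref{lem:frostman}.

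Suppose now that $I_h=\{i,k\}$ and $\det\mf A_{I_h}<0$. If $\mf w_h=0$, then $W_i(\mf w),W_k(\mf w)\le0$, which is incompatible with \eqref{bal}. Assume that $w_k>0$ and $w_i\equiv0$, and take $\varphi=w_k$. The equation of $w_k$ gives $\beta_{kk}y_k=\nu_k$. By \eqref{bal} we have $\theta_i(\mf w)\le1$, which gives $\beta_{ik}y_k\le\nu_i$. Hence
\[
\big(\mf A_{I_h}^{-1}\nu\big)_i=\frac{\beta_{kk}\nu_i-\beta_{ik}\nu_k}{\det\mf A_{I_h}}\le0 ,
\]
a contradiction.
\end{proof}

\subsection{Necessity of the algebraic condition}

We will let the frequencies tend to $-\Lambda$, and for this we need a priori bounds. Following \cite{TTVW}, we consider constant symmetric matrices such that, for some $\xi>0$ and $\delta>0$,
\begin{equation}\label{cub}
\sum_{i,j}\xi_i\beta_{ij}z_iz_j^2\ge\delta\,(\xi\cdot\mf z)^3\qquad\text{for every }\mf z\ge0 .
\end{equation}
This holds for matrices with nonnegative entries and positive diagonal, and for their small perturbations. It also holds if only one pair $\{k,j\}$ competes and $\beta_{kj}^2<\beta_{kk}\beta_{jj}$. To see this, take $\xi_i=\beta_{ii}^{-1/4}$ and use $ab(a+b)\le a^3+b^3$ for $a,b\ge0$.

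Bounds of the following type are known, see \cite{DWW,DW,TTVW}. We include a proof of the version that we use.

\begin{lemma}\label{lem:apriori}
Let $\lambda_i$ and $\beta_{ij}$ vary in bounded sets, and let \eqref{cub} hold with fixed $\xi$ and $\delta$. Then the nonnegative solutions of \eqref{aut} are bounded in $L^\infty(\Omega)$, and hence in $C^{1,\alpha}(\overline\Omega)$.
\end{lemma}

\begin{proof}
If not, the blow-up argument of Gidas and Spruck \cite{GS} gives a bounded nonzero solution $\mf u\ge0$ of $-\Delta u_i=W_i(\mf u)u_i$, for a matrix satisfying \eqref{cub}. It is defined either in $\R^N$, or in a half-space with zero boundary values. Adding dummy variables, we may assume that $N=3$. The function $v:=\xi\cdot\mf u$ satisfies $|\mf u|\le Cv$ and $-\Delta v\ge\delta v^3$. This inequality has no positive solution in $\R^3$, see \cite[Section 8]{QS}.

It remains to consider $\{x_3>0\}$. Here $\mf u$ has bounded first and second derivatives, so $v\le Cx_3$. Let $B_R^+$ be the half-ball centred at $0$, and let $\zeta_R(x)=\zeta(|x|/R)$ be a standard cut-off function. We have $|\Delta(x_3\zeta_R^6)|\le CR^{-2}x_3\zeta_R^4$. Testing the inequality for $v$ with $x_3\zeta_R^6$ and using the H\"older inequality, we find
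\begin{equation}\label{L3}
\int_{B_R^+}v^3x_3\le CR .
\end{equation}
Now test the equations with $\zeta_R\pa_3u_i$, and then with $\zeta_{2R}^2u_i$, summing over $i$. The gradient structure of the system gives
\begin{equation}\label{ham}
\int_{\{x_3=0,\,|x|<R\}}|\pa_3\mf u|^2\le\frac CR\int_{B_{2R}^+}(|\nabla\mf u|^2+v^4)\le\frac CR\int_{B_{4R}^+}v^4+\frac C{R^2}.
\end{equation}
By \eqref{L3} and $v\le Cx_3$, the right-hand side is bounded for $R\ge1$. So the Lipschitz function $\pa_3v(\cdot,0)$ is square integrable, and tends to $0$ at infinity.

We claim that $v/x_3\to0$ as $|x|\to\infty$. This is clear if $x_3\to\infty$. If $x_3$ stays bounded, the horizontal translates of $v$ converge in $C^1_{\rm loc}$, along subsequences, to a nonnegative superharmonic function with zero Cauchy data. This function vanishes by the Hopf lemma, and the claim follows.

Now \eqref{L3} yields $\int_{B_R^+}v^4=o(R)$, and \eqref{ham} gives $\pa_3\mf u(\cdot,0)=0$. By the Hopf lemma $v\equiv0$, a contradiction.
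\end{proof}

\begin{lemma}\label{lem:limit}
Let $\mf B$ satisfy \eqref{cub}, and let $\mf a>0$. Suppose that \eqref{aut} with $\lambda_i=-\Lambda+\eps a_i$ has a positive solution for every small $\eps>0$. Then $\mf B\mf y=\mf a$ has a solution $\mf y\ge0$. If $\mf a=\mf 1$, it has a solution $\mf y>0$.
\end{lemma}

\begin{proof}
Let $\phi>0$ be the first Dirichlet eigenfunction, with $|\phi|_2=1$. Let $\mf u$ be the solution corresponding to $\eps$, and put $v:=\xi\cdot\mf u$. Testing with $\phi$ we obtain $\delta\int v^3\phi\le C\eps\int v\phi$, and hence
\begin{equation}\label{small}
\int v^3\phi\le C\eps^{3/2}.
\end{equation}
By Lemma \ref{lem:apriori}, $\mf u\to0$ uniformly as $\eps\to0$. Write $u_i=\sqrt{z_i}\,\psi_i$ with $|\psi_i|_2=1$. Since $\psi_i>0$ and $-\Delta\psi_i=(\Lambda+o(1))\psi_i$, we have $\psi_i\to\phi$ uniformly. Then \eqref{small} gives $z_i\le C\eps$. Testing the $i$-th equation with $\phi$, we find
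\[
\eps a_i\int\psi_i\phi=\sum_j\beta_{ij}z_j\int\psi_j^2\psi_i\phi .
\]
So any limit point $\mf y$ of $\eps^{-1}|\phi|_4^4\,\mf z$ solves $\mf B\mf y=\mf a$.

Let now $\mf a=\mf 1$. Set $D:=\max_i|\psi_i-\psi_1|_2$, and write $W_i$ for $W_i(\mf u)$. Then $W_i=(\mf B\mf z)_i\psi_1^2+R_i$, with $|R_i|_2\le C\eps D$. The equations of $\psi_i$ and $\psi_1$ imply that $\int(W_i-W_1)\psi_i\psi_1=0$. Hence $|(\mf B\mf z)_i-(\mf B\mf z)_1|\le C\eps D$, and so $|W_i-W_1|_2\le C\eps D$.

The operator $L:=-\Delta-\Lambda+\eps-W_1$ has first eigenvalue $0$, with eigenfunction $\psi_1$. Its second eigenvalue stays away from $0$ as $\eps\to0$. Since $L\psi_i=(W_i-W_1)\psi_i$, the part $\psi_i^\perp$ of $\psi_i$ orthogonal to $\psi_1$ satisfies $|\psi_i^\perp|_2\le C\eps D$. Both functions are positive and normalized, so $|\psi_i-\psi_1|_2\le2|\psi_i^\perp|_2$. Thus $D\le C\eps D$, and $D=0$ for small $\eps$. The equations then give $\mf B\mf z=c\mf 1$ with $c=\|\psi_1\|_1^2/|\psi_1|_4^4>0$, and we take $\mf y=\mf z/c$.
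\end{proof}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$]
Let $\Gamma\subset I_h$ be nonempty. Lemma \ref{lem:limit}, applied to the subsystem $\Gamma$ with $s=0$, gives $\mf A_\Gamma^{-1}\mf 1>0$.

\paragraph{Step 1)} \emph{There is no competition inside a group.}
Otherwise, choose competing indices $k,j\in I_h$ at minimal distance in the cooperation graph. Let $i$ be the neighbour of $k$ on a shortest path to $j$. Then $i\ne j$ and $\beta_{ik}>0$, and $\beta_{ij}\ge0$ by minimality. The group has at least three elements, so its block is positive definite.

Let $\mf b:=(\beta_{ik},\beta_{ij})$. The inequality $\mf A_\Gamma^{-1}\mf 1>0$ for $\Gamma=\{i,k\}$ and $\Gamma=\{i,j\}$ gives $\mf b<\beta_{ii}\mf 1$. Let $\mf E_s$ be the submatrix of $\mf B_s$ on $\{k,j\}$. For $0\le s<\bar s:=\sqrt{\beta_{kk}\beta_{jj}}/\beta_{kj}^-$ it is positive definite, and its inverse has nonnegative entries. The $i$-th equation of the linear system $\mf B_s\mf y=\mf 1$ on $\{i,k,j\}$ reduces to
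\begin{equation}\label{schur}
\big(\beta_{ii}-\mf b\cdot\mf E_s^{-1}\mf b\big)\,y_i=1-f(s),\qquad f(s):=\mf b\cdot\mf E_s^{-1}\mf 1 .
\end{equation}
At $s=0$ both factors on the left are positive, so $f(0)<1$. Moreover $f(s)\to+\infty$ as $s\to\bar s$. So we can choose $s<\bar s$ with $f(s)=1$. For this $s$ we have $\mf b\cdot\mf E_s^{-1}\mf b<\beta_{ii}f(s)=\beta_{ii}$, and \eqref{schur} forces $y_i=0$. But the subsystem $\{i,k,j\}$ satisfies \eqref{cub}, so $(i)$ and Lemma \ref{lem:limit} give a solution with $y_i>0$. This is a contradiction.

\paragraph{Step 2)} \emph{The second inequality in \eqref{alg}.}
Let $j\notin I_h$ and $\mf b:=(\beta_{ij}^-)_{i\in\Gamma}$. Fix $s>0$ so small that the subsystem $\Gamma\cup\{j\}$ satisfies \eqref{cub}. We apply Lemma \ref{lem:limit} with $a_i=1$ for $i\in\Gamma$ and $a_j=t>0$. This gives $\mf y\ge0$ such that
\[
\mf A_\Gamma\mf y_\Gamma=\mf 1+sy_j\mf b,\qquad\beta_{jj}y_j=t+s\,\mf b\cdot\mf y_\Gamma\ge t .
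\]
Therefore $\mf A_\Gamma^{-1}\big(\mf b+(sy_j)^{-1}\mf 1\big)\ge0$. Letting $t\to\infty$, we obtain $\mf A_\Gamma^{-1}\mf b\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
The groups are $\{1,2\}$ and $\{3\}$, and \eqref{alg} is automatic for singletons. For $\Gamma=\{1,2\}$ it reads
\[
\frac{(\mu_2-\beta,\ \mu_1-\beta)}{\mu_1\mu_2-\beta^2}>0,\qquad\frac{(\mu_2-r\beta,\ r\mu_1-\beta)}{\mu_1\mu_2-\beta^2}\ge0 ,
\]
which is the stated alternative. The proof of its necessity uses only the whole system and the subsystem $\{1,2\}$. A positive solution of the latter is provided by the whole system with $s=0$.
\end{proof}

\section{Further results and comments}\label{sec:further}

\paragraph{Indefinite blocks of higher order.} For these blocks the algebraic condition no longer decides existence.

\begin{proposition}\label{prop:counter}
Let
\[
\mf B_s=\begin{pmatrix}1&p&3&-3s\\ p&1&p&-4s\\ 3&p&1&-5s\\ -3s&-4s&-5s&1\end{pmatrix},
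\]
and let $\lambda_1=\lambda_2=\lambda_3\ne\lambda_4$, all larger than $-\Lambda$. Fix a small $s>0$. If $p>2$ is close enough to $2$, then condition $(ii)$ of Theorem \ref{thm:iff} holds, but \eqref{aut} has no positive solution.
\end{proposition}

\begin{proof}
Let $\nu$ be either $(1,1,1)$ or $(3,4,5)$. The ratios of its entries are smaller than $2$, which gives \eqref{alg} for the three pairs. Since $2\nu_2=\nu_1+\nu_3$, the solution of $\mf A_{\{1,2,3\}}\mf y=\nu$ is given by
\[
y_2=\nu_2\frac{p-2}{p^2-2},\qquad y_1+y_3=\nu_2\frac{p-1}{p^2-2},\qquad y_1-y_3=\frac{\nu_3-\nu_1}2 .
\]
It is positive for $p>2$ close to $2$. So $(ii)$ holds.

We take $s$ so small that \eqref{cub} holds uniformly for $p$ near $2$. Suppose that positive solutions exist along a sequence $p_n\to2$. By Lemmas \ref{lem:apriori} and \ref{lem:basic}, a subsequence converges to a nonnegative solution $\mf u$ for $p=2$, with $\theta_i(\mf u)=1$ for all $i$. For $p=2$ we have
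\[
W_2=\tfrac12(W_1+W_3)-u_2^2,\qquad W_1-W_3=2(u_3^2-u_1^2+su_4^2).
\]
Let $\varphi>0$ achieve $\theta_2(\mf u)$. By the first identity, $\varphi$ also achieves $\theta_1(\mf u)$ and $\theta_3(\mf u)$. So it is the principal eigenfunction of both $-\Delta+\lambda_1-W_1$ and $-\Delta+\lambda_1-W_3$, with eigenvalue $0$. Hence $W_1=W_3$, and $u_1,u_3$ are multiples of $\varphi$. By the second identity, so is $u_4$. Moreover $u_4\not\equiv0$, because $W_4\le u_4^2$ and $\theta_4(\mf u)=1$. Comparing the equations of $u_4$ and $\varphi$, we obtain $W_4-W_1\equiv\lambda_4-\lambda_1\ne0$. This is impossible, as $W_4-W_1$ vanishes on $\pa\Omega$.
\end{proof}

A sufficient condition for strongly cooperating groups of any size can still be read off from \eqref{bal}, by means of the test function used in \cite[Section 4]{So}. It puts no bound on the strength of the competition, and for $r=1$ it includes the hypotheses on the groups made in \cite[Theorem 1.4]{ST}.

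\begin{proposition}
Assume \eqref{h0} and $4\kappa c^*<1$. Suppose that, for every $h$ and all $i\ne k$ in $I_h$, there is $r>0$ such that $\|\cdot\|_i^2\le r\|\cdot\|_k^2$, that $\beta_{ij}\ge r\beta_{kj}$ for $j\notin I_h$, and that
\[
\operatorname{ess\,inf}(\beta_{ik}-r\beta_{kk})>\sum_{j\in I_h\setminus\{i,k\}}|(r\beta_{kj}-\beta_{ij})^+|_\infty .
\]
Then \eqref{sys} has a least energy positive solution.
\end{proposition}

\begin{proof}
Let $\mf w$ be the balanced minimizer of Theorem \ref{thm:nehari}. Suppose that $w_i\equiv0$ with $i\in I_h$, and choose $k\in I_h$ with $|w_k|_4$ maximal, so that $w_k\not\equiv0$. The assumptions and the H\"older inequality give $\int(W_i(\mf w)-rW_k(\mf w))w_k^2>0$. Hence $\int W_i(\mf w)w_k^2>r\|w_k\|_k^2\ge\|w_k\|_i^2$. Thus $\theta_i(\mf w)>1$, which contradicts \eqref{bal}.
\end{proof}

\paragraph{The whole space.} Let $\Omega=\R^N$ with $N=2,3$, with radial coefficients and $\operatorname{ess\,inf}V_i>0$. The space of radial $H^1$ functions embeds compactly into $L^4$. Working in this space, the same proofs give Theorems \ref{thm:main} and \ref{thm:nehari}, Corollary \ref{cor:crit} and the implication $(ii)\Rightarrow(iii)$ of Theorem \ref{thm:iff}. Least energy is then meant among radial positive solutions.

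\paragraph{What remains open.} Theorem \ref{thm:iff} is exact when the frequencies and the strength of the competition are allowed to vary. For fixed potentials, Corollary \ref{cor:crit} is only a sufficient condition, and we have not computed the largest constant $\bar K$ admissible in (h2). We also have no exact substitute for \eqref{alg} in the presence of indefinite blocks of order three or more.

\end{document}
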